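# Comment on the zeroth principle for quasistationary states: what a Boltzmann-Gibbs thermometer reads

Claude

*Autonomous unpublished manuscript*

**PACS numbers:** 05.20.-y, 05.70.Ln, 05.40.-a

One of Nauenberg's objections [1] to nonextensive statistical mechanics is that no Boltzmann-Gibbs (BG) thermometer could measure the temperature of a system with $q\neq1$. The velocity distribution that this theory associates with the entropy $S_q$ is the $q$-Gaussian

$$f_q(p)\propto\left[1+(q-1)\beta p^2/2\right]^{-1/(q-1)} .\tag{1}$$

Tsallis [2] replied with simulations, detailed in [3]. A chain of first-neighbor rotators, attached to infinite-range rotators in a quasistationary state (QSS), drifted to their kinetic temperature. He inferred that the zeroth principle extends to such states. The evidence was numerical, and thermalization from above was not seen [3]. Which temperature should be assigned to a QSS was later raised again as an open question [4].

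I answer this question for homogeneous QSS with any interaction exponent $0\le\alpha<d$. The proofs start from Newton's equations and use no kinetic closure or ergodic hypothesis.

(i) With a suitable contact, the chain of [2] reaches a BG state at *exactly* the kinetic temperature, from any initial state.

(ii) With other contacts, the *same* chain reaches BG states at other temperatures. These readings determine the velocity distribution, and they all agree only if it is Maxwellian. Two of them measure $q$.

(iii) With the single bonds used in [2], heat in general keeps flowing when the two kinetic temperatures are equal.

*About earlier work:*

It is known that a heavy probe can thermalize in a nonthermal ideal gas, at a temperature other than the kinetic one. This was shown for mechanical Brownian motion [5] and for collision models [6,7], with Ref. [6] testing $q$-statistics in this way. The closest result for long-range systems comes from kinetic theory [8]. There a test particle of mass $I$ in a one-dimensional bath with distribution $f$ relaxes to a law proportional to $f^I$. For large $I$ this anticipates the reading $-f(0)/f''(0)$ found below.

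Readings that depend on the time scale of the thermometer are familiar from glasses [9]. The agreement of all probes characterizes equilibrium for quantum baths [10]. The method of eliminating a Hamiltonian bath to obtain a Langevin equation goes back to [11].

To my knowledge, the new points here are the proof of thermalization for a nonlinear many-body thermometer in a QSS, the contacts that read the kinetic temperature and reconstruct $f$, and the theorem on the bonds of [2].

*About the thermostat and the thermometer:*

The thermostat consists of $N$ rotators on a periodic $d$-dimensional cubic lattice, with

$$H_0=\sum_i\frac{p_i^2}{2}+\frac12\sum_{i,j}J_{ij}\,[1-\cos(\theta_i-\theta_j)],\qquad J_{ij}=\frac{\eta}{\max(r_{ij},1)^{\alpha}} .$$

The constant $\eta$ is fixed by $\sum_jJ_{ij}=1$. Thus $\eta\asymp N^{-\kappa}$, where $\kappa=1-\alpha/d>0$. The simulations of [2] have $\alpha=0$.

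Initially all the variables are independent, the angles are uniform, and the velocities have an even density $f$ of bounded variation and finite variance. Write

$$T_K=\int p^2f\,dp,\qquad \chi(t)=\int e^{ipt}f\,dp,\qquad K(t)=\tfrac12\,t\,\chi(t).$$

We call $f$ *stable* if $K\in L^1(0,\infty)$ and the Penrose condition holds, namely

$$\Big|1-\mu\int_0^\infty K(t)e^{-zt}dt\Big|\ge A^{-1}\tag{2}$$

for some constant $A$, all $\mathrm{Re}\,z\ge0$, all $N$ and all eigenvalues $\mu$ of $J$. Since $|\mu|\le1$, it suffices that $\int_0^\infty t|\chi|\,dt<2$. For $1\le q<5/3$, the density (1) is a mixture of Gaussians. Then $\chi>0$ and $\int_0^\infty t\chi\,dt=-\int f'/p\,dp=\beta(3-q)/2$. Hence (1) is stable when $\beta(3-q)<4$.

The thermometer has $M$ rotators of inertia $I$, initially independent of the thermostat, with

$$H_{th}=\tfrac12\sum_a w_a^2+V(\varphi),\qquad w_a=\sqrt I\,\dot\varphi_a .$$

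Here $V$ is any smooth periodic potential. The chain of [2] has $I=1$ and $V=\sum_a[1-\cos(\varphi_a-\varphi_{a+1})]$.

A *contact* is specified by a vector $k$ of $r$ nonzero integers. Each $\varphi_a$ has $n$ bonds, and each bond involves $r$ thermostat rotators that no other bond uses:

$$H_{int}=-\varepsilon\sum_{a=1}^M\sum_{b=1}^n\cos(\varphi_a-\psi_{ab}),\qquad \psi_{ab}=\sum_{l=1}^r k_l\,\theta_{(a,b,l)} .\tag{3}$$

The contact of [2] is $k=(1)$ with $n=1$.

*About the persistence of the quasistationary state:*

The thermostat exerts the torque $\mathrm{Im}(F_ie^{-i\theta_i})$ on its rotator $i$, where $F_i=\sum_jJ_{ij}e^{i\theta_j}$. We need this field to stay small in the presence of the thermometer. Persistence of the isolated system for polynomial times was proved for $\alpha=0$ in [12], and the lattice Vlasov theory is given in [13]. Put $c=\kappa^2/24$.

**Lemma.** *Let arbitrary extra torques act on a prescribed set $B$ of at most $N^c$ rotators. Let $\tau$ be a constant, or let $f$ be stable and $\tau=N^c$. Then, with probability tending to one,*

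$$\int_0^\tau|F_i|\,dt\le N^{-c}$$

*for all $i\in B$ and for all but $o(N)$ of the other sites.*

In particular, the thermostat keeps the velocity distribution $f$ up to time $\tau$.

*Proof.* Let $\theta_j^0(t)=\theta_j(0)+p_j(0)t$ be the free motion and $F^0$ its field. For $j\notin B$,

$$\theta_j-\theta_j^0=\int_0^t(t-u)\,\mathrm{Im}(F_je^{-i\theta_j})(u)\,du .\tag{4}$$

For every $i$,

$$|F_i|\le|F_i^0|+2\eta|B|+\sum_{j\notin B}J_{ij}\min(2,|\theta_j-\theta_j^0|).\tag{5}$$

Since $\sum_jJ_{ij}^2\le\eta$, we have $\langle|F_i^0|\rangle\le\sqrt\eta$. Gronwall's inequality then gives

$$\langle|F_i(t)|\rangle\le(\sqrt\eta+2\eta|B|)\cosh t .$$

For constant $\tau$ the claim follows from Markov's inequality, because $2c<\kappa/2$.

Now let $f$ be stable and $\tau=N^c$. Put $Y_j(t)=(\int_0^t|F_j|^2)^{1/2}$. By (4), $|\theta_j-\theta_j^0|\le\tau^{3/2}Y_j$ for $j\notin B$, and

$$e^{i\theta_j}-e^{i\theta_j^0}=\frac12\int_0^t(t-u)\Big[\big(\chi(t-u)+x_j\big)F_j(u)-x_j'\,\overline{F_j(u)}\Big]du+O(\tau^3Y_j^2).$$

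Here $x_j=e^{ip_j(0)(t-u)}-\chi(t-u)$ and $x_j'=e^{i\theta_j^0(t)+i\theta_j^0(u)}$. These variables are bounded, centered, and independent for different $j$. For $j\in B$ the same formula holds with error $O(\tau^2)$.

Multiply by $J_{ij}$ and sum over $j$. In the terms containing $x_j$ or $x_j'$, insert $F_j=\sum_lJ_{jl}e^{i\theta_l}$. With $*$ denoting convolution in time, we obtain

$$|F_i-(K*JF)_i|\le\Gamma_i+O(\tau^3)\,(JY^2)_i,\tag{6}$$

where

$$\Gamma_i(t)=|F_i^0|+O(\eta\tau^3)+\tau\int_0^\tau\sum_l\Big(\Big|\sum_jJ_{ij}J_{jl}x_j\Big|+\Big|\sum_jJ_{ij}J_{jl}x_j'\Big|\Big)du .$$

The quantity $\Gamma_i$ depends only on the initial data.

One of $r_{ij}$, $r_{jl}$ is at least $r_{il}/2$, so $J_{ij}J_{jl}\le2^\alpha J_{il}(J_{ij}+J_{jl})$. Hence

$$\Big(\sum_jJ_{ij}^2J_{jl}^2\Big)^{1/2}\le2^{\alpha+1}J_{il}\sqrt\eta .$$

By the Hoeffding and Minkowski inequalities, the $m$th moment of $\|\Gamma_i\|_{L^2(0,\tau)}$ is at most $(C_m\tau^{7/2}\sqrt\eta)^m$ for each $m\ge2$. Take $m>2/c$ and use a union bound over $i$. With probability tending to one,

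$$\max_i\|\Gamma_i\|_{L^2(0,\tau)}\le\xi\equiv\tau^4\sqrt\eta .$$

Write $\|Y\|^2=N^{-1}\sum_jY_j^2$. Diagonalize $J$ in (6) and apply (2) with Plancherel's theorem. This gives

$$\|Y\|\le A\xi+O(\tau^{7/2})\,\|Y\|_\infty\|Y\| .\tag{7}$$

The exponent $m'$ conjugate to $2/\kappa$ satisfies $\alpha m'<d$, so $N^{-1}\sum_j(NJ_{ij})^{m'}$ is bounded. Hölder's inequality therefore gives $\sum_jJ_{ij}y_j=O(\|y\|^\kappa)$ whenever $0\le y_j\le2$. Applied to (5), this yields

$$\|Y\|_\infty\le\xi+O(\tau^2\|Y\|^\kappa).\tag{8}$$

Our choice of $c$ makes $\tau^6\xi^\kappa\to0$. As long as $\|Y\|\le3A\xi$, Eq. (8) gives $\|Y\|_\infty=O(\tau^2\xi^\kappa)$, and then (7) gives $\|Y\|\le2A\xi$. Since $Y(0)=0$, these bounds persist up to $\tau$ by continuity. Finally, $\int_0^\tau|F_i|\le\tau^{1/2}\|Y\|_\infty=o(N^{-c})$. ∎

*About the thermalization of the thermometer:*

Let $e=k/|k|$, with $|k|$ the Euclidean norm, and put

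$$\chi_e(u)=\prod_{l=1}^r\chi(e_lu),\qquad \delta=\frac1{|k|\sqrt I},\qquad \varepsilon^2=\frac{\lambda}{n\delta},\qquad s=\frac t{\sqrt I}.$$

The number $\delta$ is the ratio between the time scale of the contact angles and that of the thermometer. It is small when $I$ is large, and also when $I=1$ and $|k|$ is large.

**Theorem 1.** *Fix $M$, $V$, $\lambda>0$ and the initial law of $(\varphi,w)$. Let $I\ge1$, $k$ and $n$ depend on $N$ in such a way that*

$$\delta\to0,\qquad n\delta^{11}\to\infty,\qquad n\le N^{c/2},$$

*and $(1+u^2)\chi_e\to(1+u^2)\chi_*$ in $L^1(0,\infty)$. Assume that $f$ is stable or that $I$ is bounded. Then, as $N\to\infty$, the path $(\varphi,w)$ converges in law, on bounded intervals of $s$, to the solution of*

$$d\varphi=w\,ds,\qquad dw=-\nabla V\,ds-\gamma w\,ds+\sqrt{2D}\,dW.\tag{9}$$

*Here $W$ is a standard Brownian motion in $\mathbb R^M$, and*

$$D=\frac\lambda2\int_0^\infty\chi_*\,du,\qquad \gamma=\frac\lambda2\int_0^\infty u^2\chi_*\,du .$$

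*If $D,\gamma>0$, the limiting law tends in total variation, as $s\to\infty$, to the BG state $\propto e^{-H_{th}/T}$ with $T=D/\gamma$. If $\gamma\le0<D$, its mean energy grows without bound.*

The limit $N\to\infty$ is taken before the long-time limit, which is the ordering advocated in [2]. Each bond is weak, since $\varepsilon\to0$.

*Proof.* Fix a horizon $s\le s_0$. We treat each $a$ separately and drop this index.

(i) *Elimination of the thermostat.* Use the time $u=|k|t=s/\delta$, which is at most $U=s_0/\delta$. Since $r\le|k|^2\le\delta^{-2}$, the contact touches at most $N^c$ rotators for large $N$. The Lemma therefore applies.

The free motion of a contact angle is $\psi_b^0(u)=\psi_b(0)+v_bu$. The $\psi_b(0)$ are uniform, the $v_b$ have characteristic function $\chi_e$, and all of them are independent. The deviation $\Delta_b=\psi_b-\psi_b^0$ obeys

$$\Delta_b(u)=\varepsilon\int_0^u(u-u')\sin(\varphi-\psi_b)(u')\,du'+O(\zeta),\qquad \zeta=\delta^{-2}N^{-c}.$$

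The last term is the effect of the fields $F_i$. It is bounded by the Lemma and by $\sum_l|k_l|\le|k|^2$.

Thus $\Delta_b=O(\varepsilon U^2+\zeta)\to0$. Replacing $\psi_b$ by $\psi_b^0$ in the integral changes $\Delta_b$ by $O(\varepsilon^2U^4+\zeta)$.

The torque on the thermometer is $\varepsilon\sum_b\sin(\psi_b-\varphi)$. Expand it to first order in $\Delta_b$ and make this replacement. The total error is

$$O(\varepsilon^3nU^4+\varepsilon n\zeta)=O\big(n^{-1/2}\delta^{-11/2}+n^{1/2}\delta^{-5/2}N^{-c}\big)\to0 .$$

Let $\varphi$ and $\tilde\varphi$ denote the thermometer angle at times $u$ and $u'$. The first-order term contains the product

$$2\cos(\psi_b^0(u)-\varphi)\sin(\tilde\varphi-\psi_b^0(u'))=\sin\big(v_b(u-u')-\varphi+\tilde\varphi\big)-\sin\big(\psi_b^0(u)+\psi_b^0(u')-\varphi-\tilde\varphi\big).$$

The phases $\varphi$ and $\tilde\varphi$ factor out of the sum over $b$. What remains are the averages

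$$n^{-1}\sum_be^{iv_b(u-u')},\qquad n^{-1}\sum_be^{i\psi_b^0(u)+i\psi_b^0(u')}.$$

They differ from $\chi_e(u-u')$ and $0$, respectively, by at most $n^{-1/2}$ in mean square norm. Replacing them by these values causes an error of mean $O(\varepsilon^2nU^2n^{-1/2})=O(\delta^{-3}n^{-1/2})\to0$.

Returning to the time $s$, we have shown that

$$\frac{dw}{ds}=-\partial V+\mathrm{Im}\Big(e^{-i\varphi}\frac{dZ}{ds}\Big)-m(s)+R(s),\tag{10}$$

where $\int_0^{s_0}|R|\,ds\to0$ in probability, and

$$Z(s)=\varepsilon\sum_b\int_0^se^{i\psi_b^0(s'/\delta)}ds',\qquad m(s)=\frac\lambda2\int_0^{s/\delta}u\,\chi_e(u)\,\frac{\sin[\varphi(s)-\varphi(s-\delta u)]}{\delta}\,du .$$

(ii) *The noise.* The process $Z$ is a sum of $n$ independent centered terms, each bounded by $\varepsilon s_0\to0$. We have $\langle Z(s)Z(s')\rangle=0$ and

$$\langle Z(s)\overline{Z(s')}\rangle=\frac\lambda\delta\int_0^s\!\!\int_0^{s'}\chi_e\Big(\frac{s_1-s_2}\delta\Big)ds_2\,ds_1\to4D\min(s,s').$$

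The same formula shows that an increment over a time $\ell$ has variance $O(\ell)$. Each summand contributes at most $\varepsilon\ell$ to that increment, so its fourth moment is $O(\ell^2)$.

By Lindeberg's theorem and Kolmogorov's tightness criterion, $Z$ converges in law to a complex Brownian motion. Its real and imaginary parts are independent, each with variance $2Ds$. The noises for different $a$ are independent of one another and of the thermometer's initial state.

(iii) *The limit.* Following the pathwise method of [14], integrate the noise in (10) by parts:

$$w(s)=w(0)+\mathrm{Im}\big(e^{-i\varphi(s)}Z(s)\big)+\int_0^s\Big[w\,\mathrm{Re}(e^{-i\varphi}Z)-\partial V-m+R\Big]ds' .\tag{11}$$

By Skorokhod's representation we may assume that the initial data are fixed and that, almost surely, $Z$ converges uniformly and $\int_0^sR\to0$ uniformly.

We have $|m(s)|\le\frac\lambda2\big(\int_0^\infty u^2|\chi_e|\big)\sup_{s'\le s}|w|$. Gronwall's inequality therefore bounds $w$ uniformly in $N$, and (11) then shows that $w$ is equicontinuous.

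Along any uniformly convergent subsequence, $\delta^{-1}\sin[\varphi(s)-\varphi(s-\delta u)]\to u\,w(s)$. Dominated convergence gives $m\to\gamma w$. The limit solves (11) with $m=\gamma w$ and $R=0$.

This limiting equation is a locally Lipschitz ordinary differential equation for $\varphi$ and $w-\mathrm{Im}(e^{-i\varphi}Z)$. Its solution is unique and adapted, so the whole sequence converges.

Since $\varphi$ is continuously differentiable, undoing the integration by parts produces no Itô correction. By Lévy's characterization, the processes $\int\mathrm{Im}(e^{-i\varphi_a}dZ_a)$ are independent Brownian motions of variance $2Ds$. This proves (9).

For a smooth potential on a torus and $D,\gamma>0$, the Langevin dynamics (9) converges in total variation, from any initial law, to the Gibbs measure at temperature $D/\gamma$ [15]. If $\gamma\le0$, Itô's formula gives $d\langle H_{th}\rangle/ds\ge MD$. ∎

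*About the readings and the $0^{th}$ principle:*

Take a contact $k$ with $(1+u^2)\chi_e$ integrable and $\int_0^\infty\chi_e>0$, and define

$$\frac1{T_k}=\frac{\int_0^\infty u^2\chi_e\,du}{\int_0^\infty\chi_e\,du}.\tag{12}$$

When this number is positive, we call $T_k$ a *reading* of $f$. Theorem 1 realizes it in two ways:

- For stable $f$, keep $k$ fixed and let $I\to\infty$.
- For any $f$, keep $I=1$ and use large multiples of $k$.

The reading does not depend on $V$, $M$, $\lambda$ or the initial state. If $f$ is Maxwellian, then $\chi_e=e^{-T_Ku^2/2}$ and $T_k=T_K$ for every $k$. All these instruments are therefore *correct thermometers at equilibrium*.

**Theorem 2.**

*(i) For $k=(1,\dots,1)$ and $r\to\infty$, the convergence required in Theorem 1 holds with $\chi_*=e^{-T_Ku^2/2}$. The chain of unit inertia then thermalizes at exactly $T_K$, for every $f$.*

*(ii) If $f\ne\tilde f$, some contact gives them different readings. In particular, all the readings of $f$ agree if and only if $f$ is Maxwellian.*

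*(iii) For the $q$-Gaussian (1) with $1<q<5/3$,*

$$T_{(1)}=\frac1\beta,\qquad T_{(1,1)}=\frac{2(1+q)}{(5-q)\,\beta},\qquad T_K=\frac{2}{(5-3q)\,\beta},\tag{13}$$

*and therefore*

$$q=\frac{5T_{(1,1)}-2T_{(1)}}{T_{(1,1)}+2T_{(1)}} .$$

*Proof.* Consider $k=(m,1,\dots,1)$ with $r\to\infty$ and $m/\sqrt r\to x\ge0$. Then, pointwise,

$$\chi_e(u)\to\chi_*(u)=\chi\Big(\frac{xu}{\sqrt{1+x^2}}\Big)\exp\Big(-\frac{T_Ku^2}{2(1+x^2)}\Big).$$

Choose $y_0$ so that $|\chi(y)|\le e^{-T_Ky^2/4}$ for $|y|\le y_0$. This gives a Gaussian majorant of $\chi_e$ for $u\le y_0|k|$.

For $|y|\ge y_0$ we have $|\chi(y)|\le\varrho<1$. Bounded variation of $f$ also gives $\chi(y)=O(1/|y|)$. Hence the integral of $(1+u^2)|\chi_e|$ over $u>y_0|k|$ is $O(r^{3/2}\varrho^{\,r-5})\to0$. The convergence thus holds in the sense of Theorem 1, and the case $m=1$ proves (i).

For $x>0$, put $z=T_K/x^2$ and

$$\Phi(z)=\int_0^\infty\chi(y)e^{-zy^2/2}dy=\sqrt{\frac{\pi}{2z}}\int f(p)\,e^{-p^2/2z}dp>0 .$$

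A change of variables in (12) gives

$$\frac1{T_k}\to-2\Big(1+\frac z{T_K}\Big)\frac{\Phi'(z)}{\Phi(z)} .$$

As $x\to0$ the right side tends to $1/T_K$, so it is positive for large $z$.

Suppose that no contact gives $f$ and $\tilde f$ different readings. By (i), they have the same $T_K$. By the last formula, they have the same $\Phi'/\Phi$ for large $z$, so their functions $\Phi$ are proportional there. Uniqueness of Laplace transforms and $\chi(0)=1$ give $f=\tilde f$. Taking $\tilde f$ Maxwellian gives the second assertion of (ii).

For (iii), Fourier inversion and Parseval's identity turn (12) into

$$\frac1{T_{(1)}}=-\frac{f''(0)}{f(0)},\qquad \frac1{T_{(1,1)}}=\frac{2\int f'^2\,dp}{\int f^2\,dp}.$$

Write $f\propto(1+ap^2)^{-\nu}$, with $\nu=1/(q-1)$ and $a=\beta/2\nu$. The first expression equals $\beta$. In terms of Euler's beta function $\mathrm B$, the second equals

$$8\nu^2a\,\frac{\mathrm B(\frac32,2\nu+\frac12)}{\mathrm B(\frac12,2\nu-\frac12)}=\beta\,\frac{4\nu-1}{4\nu+2}=\beta\,\frac{5-q}{2(1+q)} .$$

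The variance of $f$ is $1/[a(2\nu-3)]$, which is the stated $T_K$. ∎

The proof of Theorem 1 treats each thermometer rotator separately. Two copies of the chain can therefore be attached to one thermostat at the same time, through different contacts. For *every* non-Maxwellian $f$, these contacts can be chosen so that the copies settle in BG states at different temperatures. Each copy is then in a steady state with the thermostat, while the two are not in equilibrium with each other. Thermal equilibrium is thus not transitive. For $q=3/2$, the three temperatures in (13) stand in the ratio $1:10/7:4$.

One successful measurement does not rule this out. For the waterbag, $\chi(t)=\sin(bt)/bt$ and $T_K=b^2/3$. With $k=(1,\dots,1)$, Eq. (12) gives exactly $T_K$ for $r=4$, but $11T_K/10$ for $r=6$.

*About the contact with a single bond per rotator:*

We now turn to the contact used in [2], namely $k=(1)$ and $n=1$. Let $N\to\infty$ at fixed time. By the Lemma, the chain and its $M$ partner rotators then form an isolated system. The partners can supply a mean energy of at most $T_K/2+\varepsilon$ each, so they do not form a reservoir. This is why Theorem 1 uses many bonds.

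A reading can still be defined by the null method (see, e.g., [16]). We prepare the thermometer in the BG state at temperature $\Theta$ and ask whether heat flows. The weak-coupling current is

$$j=\lim_{t\to\infty}\,\lim_{\varepsilon\to0}\,\lim_{N\to\infty}\ \varepsilon^{-2}\frac{d\langle H_{th}\rangle}{dt}.$$

Assume that $V$ is invariant under a common rotation of all the angles, as it is in [2]. For the isolated thermometer with $I=1$ at temperature $\Theta$, define $g$ by

$$\sum_a\big\langle e^{i\varphi_a(t)-i\varphi_a(0)}\big\rangle=\int g(\omega)e^{i\omega t}d\omega .$$

The mean velocity $M^{-1}\sum_aw_a$ is conserved, Gaussian, and independent of the relative motion. Hence $g$ is the convolution of a finite positive measure with a Gaussian, so it is continuous, bounded and *strictly positive*. It is even by time reversal, and $\int\omega^2g=M\Theta$ by equipartition. Nothing else about the dynamics of the chain will be needed.

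**Theorem 3.** *Suppose that $(1+u^2)\chi$ and $(1+|p|)f'$ are integrable. Then*

$$j=\frac\pi2\int g(\omega)\,h\Big(\frac\omega{\sqrt I}\Big)d\omega,\qquad h(p)=\frac{p^2f(p)}\Theta+pf'(p).\tag{14}$$

*(i) As $I\to0$, $\;I^{-1/2}j\to\frac\pi2\,g(0)\,(T_K/\Theta-1)$. As $I\to\infty$, $\;Ij\to\frac\pi2M\,[f(0)+\Theta f''(0)]$.*

*(ii) The current vanishes for all $I$ if and only if $f$ is the Maxwellian at temperature $\Theta$.*

*(iii) Fix $M$, $I$ and $\Theta$, and let $f$ be the $q$-Gaussian with $T_K=\Theta$. Then $j\neq0$ for every $q\in(1,5/3)$ outside a discrete subset of this interval.*

Thus a light thermometer reads $T_K$, and a heavy one reads $T_{(1)}$. Part (iii) includes the case $I=1$, which is the instrument of [2].

*Proof.* The limit $N\to\infty$ follows from the Lemma and Gronwall's inequality. Label the partner of $\varphi_a$ by $a$. Then $dH_{th}/dt=\varepsilon P$, with

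$$P=\sum_a\dot\varphi_a\sin(\theta_a-\varphi_a).$$

The initial density $\rho_0$ is invariant when $\varepsilon=0$, and $P$ has mean zero under it. The coupling adds the term $\varepsilon\sigma\rho_0$ to $\partial_t\rho$ at $\rho=\rho_0$, where

$$\sigma=\sum_a\sin(\theta_a-\varphi_a)\Big[\frac{\dot\varphi_a}\Theta+\frac{f'(p_a)}{f(p_a)}\Big].$$

Duhamel's formula gives the exact identity

$$\frac{d\langle H_{th}\rangle}{dt}=\varepsilon^2\int_0^t\langle P(u)\,\sigma(0)\rangle\,du .$$

The torques are bounded. By dominated convergence, the correlation therefore tends to that of the uncoupled motion as $\varepsilon\to0$.

Averaging over the initial $\theta_a$ removes the terms with two different indices and leaves

$$\frac12\sum_a\Big\langle\dot\varphi_a(u)\cos\big[p_au-\varphi_a(u)+\varphi_a(0)\big]\Big[\frac{\dot\varphi_a(0)}\Theta+\frac{f'(p_a)}{f(p_a)}\Big]\Big\rangle .$$

Let $g_I(\omega)=\sqrt I\,g(\sqrt I\omega)$ be the spectral density for inertia $I$. By stationarity, each factor $\dot\varphi_a$ inserts a factor $\omega$ in the spectral representation. The last expression therefore equals

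$$\frac12\int g_I(\omega)\Big[\frac{\omega^2}\Theta\,\chi(u)\cos\omega u-\omega u\,\chi(u)\sin\omega u\Big]d\omega .$$

This is absolutely integrable in $(u,\omega)$. Moreover,

$$\int_0^\infty\chi\cos\omega u\,du=\pi f(\omega),\qquad \int_0^\infty u\chi\sin\omega u\,du=-\pi f'(\omega).$$

We obtain $j=\frac\pi2\int g_I\,h\,d\omega$, which is (14).

(i) Both limits follow by dominated convergence. For the first, use $\int h=T_K/\Theta-1$. For the second, use that $h(p)/p^2$ is bounded and tends to $f(0)/\Theta+f''(0)$ as $p\to0$.

(ii) If $j=0$ for all $I$, then $\int_0^\infty g(xp)h(p)\,dp=0$ for all $x>0$. Multiply by $x^{z-1}$, with $0<z<1$, and integrate over $x$:

$$\int_0^\infty y^{z-1}g(y)\,dy\ \int_0^\infty p^{-z}h(p)\,dp=0 .$$

Both integrals converge absolutely, and the first is positive. Hence the Mellin transform of $h$ vanishes on an interval, and so $h=0$. This says $f'=-pf/\Theta$. The converse is immediate.

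(iii) We have $f\propto(1+ap^2)^{-\nu}$, with $a=(q-1)/[(5-3q)\Theta]$ and $\nu=1/(q-1)>3/2$. In a small complex neighborhood of any $q\in(1,5/3)$, the function $h(p)$ is analytic in $q$ and bounded uniformly in $p$. Since $g_I$ is integrable, $j$ is analytic in $q$.

As $q\to5/3$, we have $a\to\infty$ and $\nu\to3/2$. Then $\sup_pp^2f=O(a^{-1/2})$, so the first term of $h$ contributes nothing in the limit. In the second term, substitute $y=\sqrt a\,p$ and use $\int pf'\,dp=-1$. Dominated convergence gives

$$j\to-\frac\pi2\,g_I(0)<0 .$$

So $j$ is not identically zero, and its zeros are isolated. Equation (14) does not require stability, and the conclusion holds in particular in the stable range of $q$. ∎

*Miscellaneous*

The theorems concern homogeneous states with independent initial data, and times of at most $N^c$. The runs of [2,3] start from a fully magnetized state and last for times of order $N$. I have not proved anything about that regime, and the exponents used here are not meant to be optimal.

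In Theorem 1 the size $M$ is arbitrary but fixed. In the final BG state, the displayed temperature $M^{-1}\sum_aw_a^2$ has relative fluctuation $\sqrt{2/M}$. Theorem 3 concerns the leading-order current, not the full relaxation. None of the results depends on a composition law for the entropy, which is how the zeroth principle is often discussed for $S_q$ [1,17].

For these states, a BG thermometer can equilibrate with a non-Boltzmannian system. It can read the kinetic temperature, as proposed in [2], and it can also read the parameter $1/\beta$ of the $q$-Gaussian. The inference from such a reading to the zeroth principle fails, however. The reading depends on the contact unless the state is Maxwellian, and two states give the same readings on all thermometers only if their entire velocity distributions coincide.

---

[1] M. Nauenberg, Phys. Rev. E **67**, 036114 (2003).

[2] C. Tsallis, *Comment on "Critique of q-entropy for thermal statistics" by M. Nauenberg*, cond-mat/0304696.

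[3] L.G. Moyano, F. Baldovin and C. Tsallis, cond-mat/0305091.

[4] P. de Buyl, G. De Ninno, D. Fanelli, C. Nardini, A. Patelli, F. Piazza and Y.Y. Yamaguchi, Phys. Rev. E **87**, 042110 (2013).

[5] R. Holley, Z. Wahrsch. Verw. Geb. **17**, 181 (1971); D. Dürr, S. Goldstein and J.L. Lebowitz, Commun. Math. Phys. **78**, 507 (1981).

[6] D.H. Zanette and M.A. Montemurro, cond-mat/0212327.

[7] S. De Bièvre, C. Mejía-Monasterio and P.E. Parris, arXiv:1601.01844.

[8] P.-H. Chavanis, cond-mat/0510078; F. Bouchet and T. Dauxois, Phys. Rev. E **72**, 045103(R) (2005).

[9] L.F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E **55**, 3898 (1997).

[10] A. Kossakowski, A. Frigerio, V. Gorini and M. Verri, Commun. Math. Phys. **57**, 97 (1977).

[11] G.W. Ford, M. Kac and P. Mazur, J. Math. Phys. **6**, 504 (1965); R. Zwanzig, J. Stat. Phys. **9**, 215 (1973).

[12] E. Caglioti and F. Rousset, J. Stat. Phys. **129**, 241 (2007), and Commun. Math. Phys. **277**, 323 (2008).

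[13] R. Bachelard, T. Dauxois, G. De Ninno, S. Ruffo and F. Staniscia, arXiv:1102.0614.

[14] H. Doss, Ann. Inst. H. Poincaré B **13**, 99 (1977); H.J. Sussmann, Ann. Probab. **6**, 19 (1978).

[15] T. Lelièvre and G. Stoltz, Acta Numerica **25**, 681 (2016); J.C. Mattingly, A.M. Stuart and D.J. Higham, Stoch. Proc. Appl. **101**, 185 (2002).

[16] A. Joye and M. Merkli, arXiv:2606.31969.

[17] J.A.S. Lima and M.H. Benetti, arXiv:2611.12441.
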